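# A short proof of the Iosevich–Jorati–Łaba incidence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich, Jorati and Łaba proved that an $L^2$-Sobolev bound for a generalized Radon transform implies an incidence bound for homogeneous point sets. We give a short, self-contained proof that needs no Littlewood–Paley decomposition, oscillatory integrals or Riesz energies. We split the thickened point set into a bounded function and a function that is small in $\dot H^{-\gamma}$. The first is handled by the volume of a slab, and the second by one application of the hypothesis. The proof also gives the endpoint exponent and needs only a $C^1$ defining function.

## 1. The theorem and its proofs

### Setting

Let $d\ge2$ and $Q=[0,1]^d$. Write
$$\hat g(\xi)=\int e^{-2\pi i x\cdot\xi}g(x)\,dx,\qquad \|g\|_{\dot H^\sigma}^2=\int|\xi|^{2\sigma}|\hat g(\xi)|^2\,d\xi .$$
Given a $C^1$ function $\Phi:\mathbb R^d\times\mathbb R^d\to\mathbb R$, let $\Gamma_x=\{y:\Phi(x,y)=0\}$, and let $\Gamma_x^\varepsilon$ be its $\varepsilon$-neighbourhood. Put
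$$T_tf(x)=\int_{\{y:\,\Phi(x,y)=t\}}f(y)\,\psi(x,y)\,d\mathcal H^{d-1}(y),$$
where $\mathcal H^{d-1}$ is surface measure. In [IJL] the operator is defined with $\psi\equiv1$, and a smooth cutoff $\psi$ is inserted during the proof. To cover both, we allow any continuous $\psi$ that is positive on $Q\times Q$.

The family $\{\Gamma_x\}$ is *strongly $\gamma$-regular*, where $\gamma>0$, if the following two conditions hold.

* **(R)** $\nabla_x\Phi$ and $\nabla_y\Phi$ are nonzero wherever $\Phi=0$.
* **(S)** There are $C,c_R>0$ such that $\|T_tf\|_{\dot H^\gamma}\le C\|f\|_2$ for all $|t|<c_R$ and $f\in C_c^\infty(\mathbb R^d)$.

We assume throughout that $\Phi$ vanishes somewhere on $Q\times Q$, since otherwise there is nothing to count at small scales.

**Theorem 1** ([IJL, Theorem 2.3], with endpoints added). *Assume (R) and (S). Let $A\subset Q$ have $N$ points, at most $k_0$ of them in any cube of side $c_0N^{-1/d}$. Let $d-\gamma\le s\le d$ and $\varepsilon\le cN^{-1/s}$, where $c>0$ is a small constant. Then*
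$$|\{(a,b)\in A\times A: b\in\Gamma_a^\varepsilon\}|\lesssim N^{2-1/s}.$$
*In particular, $|\{(a,b)\in A\times A:b\in\Gamma_a\}|\lesssim N^{2-1/(d-\gamma)}$. The constants depend only on the family and on $\gamma,c_0,k_0$.*

The original statement has $d-\gamma<s<d$, and its last bound loses an arbitrarily small power of $N$. It also assumes that $\Phi$ is smooth and that every cube of side $C_0N^{-1/d}$ in $Q$ meets $A$. So Theorem 1 contains it.

### Previous proofs

The proof in [IJL] follows Falconer's approach to distance sets [F]. It thickens $A$ to a function $f$ and expands $\langle T_tf,f\rangle$ as a double Littlewood–Paley sum. The terms near the diagonal are controlled by (S) and a computation of the Riesz energy of $f$. The other terms need an almost-orthogonality lemma [IJL, Lemma 4.1], which says that $T_t$ essentially preserves frequency scales. Its proof, by repeated integration by parts in an oscillatory integral, occupies Section 5 of that paper.

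Eswarathasan, Iosevich and Taylor [EIT] use the same lemma to treat fractal measures. Iosevich and Taylor [IT] use it for lattices, where they already reach the endpoint under the rotational curvature condition.

The shortest earlier route that I know is the Sobolev duality argument of Greenleaf, Iosevich and Taylor [GIT, §4]. See also Orponen [O, §2] for lines. A measure of finite $s$-energy lies in $H^{(s-d)/2}$, so it suffices to combine the energy computation with a bound
$$T_t:H^{-\gamma/2}\to H^{\gamma/2}.$$
This bound is not the hypothesis (S). In [GIT], bounds at all Sobolev orders are assumed, and Fourier integral operator theory is invoked to verify them. To prove Theorem 1 this way, one must still transfer (S) to negative orders, which is the job of the almost-orthogonality lemma.

### What is new

We show that no such transfer is needed, and we dispense with the energy computation as well.

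| | [IJL] | Duality route | This paper |
|---|---|---|---|
| Input on $T_t$ besides (S) | almost orthogonality, by non-stationary phase | bounds on negative-order Sobolev spaces | a slab of width $\delta$ has volume $O(\delta)$ |
| Input on $A$ | Riesz energy formula and energy estimate | the same | Lemma 3 below |

Apart from calculus, we use only Plancherel's theorem, Cauchy–Schwarz and the coarea formula. We prove the following two-set estimate, in which the second set need not be evenly spread.

**Theorem 2.** *Assume (R) and (S). There is $h_0>0$ with the following property. Let $0<\delta\le h\le h_0$ and $A,B\subset Q$. Suppose that $A$ has at most $k$ points in any ball of radius $h$, and $B$ has at most $k$ points in any ball of radius $\delta$. Then*
$$I_\delta(A,B):=|\{(a,b)\in A\times B:|\Phi(a,b)|\le\delta\}|\ \lesssim\ \delta h^{-d}|B|+\delta^{1+\gamma-d}\sqrt{|A||B|}.$$

Here and in the proof, implicit constants depend only on $d,k,\gamma,\Phi,\psi$ and the constants in (S).

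The thickening and the integration over level sets are taken from [IJL]. Splitting a function into a bounded part and a part with cancellation goes back to Calderón and Zygmund [CZ]. The two-term estimate is in the spirit of the high–low method of Guth, Solomon and Wang [GSW]. Iterating "identity minus average" to gain cancellation is a standard device of approximation theory.

## 2. Splitting a thickened set

Put $m=\lceil\gamma\rceil$ and $\alpha=\min(\gamma,\frac d2-\frac14)$. The reader may take $\alpha=\gamma$, because (S) forces $\gamma\le\frac{d-1}2$. This fact is well known, and we recover it in Step 3 below.

Fix a smooth $\beta\ge0$ with $\int\beta=1$, supported in $\{|x|\le 1/20\}$. Since $|1-e^{i\theta}|\le\min(2,|\theta|)$,
$$|1-\hat\beta(\xi)|\le\min(2,|\xi|/2). \tag{1}$$
Define
$$\beta_r(x)=r^{-d}\beta(x/r),\qquad M_rg=\beta_r*g,\qquad f_A(x)=\sum_{a\in A}\beta_\delta(x-a).$$

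**Lemma 3.** *Let $0<\delta\le h\le1$, and let $A\subset\mathbb R^d$ be a finite set with at most $k$ points in any ball of radius $h$. Then $f_A=u+v$, where $u$ and $v$ are smooth, are supported within distance $(m+1)h$ of $A$, and satisfy*
$$\|u\|_\infty\lesssim h^{-d},\qquad \|v\|_{\dot H^{-\gamma}}^2\lesssim\delta^{2\alpha-d}|A|.$$

*Proof.* For $0<r\le h$ we have $\sum_a\beta_r(x-a)\lesssim r^{-d}$, since at most $k$ terms are nonzero. The function $M_rf_A$ is an average of translates of this sum. It is also an average of translates of the same sum with $\delta$ in place of $r$. Hence
$$0\le M_rf_A\lesssim\max(r,\delta)^{-d},\qquad \int M_rf_A=|A|\qquad(0<r\le h). \tag{2}$$

Set
$$v=(\mathrm{Id}-M_h)^mf_A,\qquad u=f_A-v.$$
The claim about supports is clear. By the binomial theorem, $u$ is a fixed linear combination of $M_hf_A,\dots,M_h^mf_A$. Averaging does not increase the sup norm, so (2) gives $\|u\|_\infty\lesssim h^{-d}$.

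Next, $\hat v(\xi)=(1-\hat\beta(h\xi))^m\hat f_A(\xi)$, and
$$|\xi|^{-2\gamma}\,|1-\hat\beta(h\xi)|^{2m}\ \lesssim\ \min(h,|\xi|^{-1})^{2\alpha}\ \lesssim\ \int_0^h|\hat\beta(r\xi)|^2\,r^{2\alpha-1}\,dr.$$
The first inequality follows from (1), since $m\ge\gamma\ge\alpha$ and $h\le1$. The second holds because (1) gives $|\hat\beta(r\xi)|\ge\frac12$ for $r\le|\xi|^{-1}$. Multiply by $|\hat f_A(\xi)|^2$ and integrate in $\xi$. By Plancherel and (2),
$$\|v\|_{\dot H^{-\gamma}}^2\lesssim\int_0^h\|M_rf_A\|_2^2\,r^{2\alpha-1}dr\lesssim|A|\int_0^\infty\frac{r^{2\alpha-1}\,dr}{\max(r,\delta)^{d}}\lesssim\delta^{2\alpha-d}|A|,$$
where the last step uses $0<2\alpha<d$. ∎

## 3. Proof of the theorems

**Constants.** Let $Q_\rho$ be the closed $\rho$-neighbourhood of $Q$, and let $L\ge1$ be a Lipschitz constant for $\Phi$ on $Q_2\times Q_2$. By (R) and compactness, there are $\rho\in(0,1)$ and $\tau\in(0,c_R)$ such that, with $K=Q_{2\rho}$,
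$$1\lesssim\psi(x,y)\,|\nabla_y\Phi(x,y)|\lesssim1\qquad(x,y\in K,\ |\Phi(x,y)|\le\tau), \tag{3}$$
$$\operatorname{vol}\{x\in K:|\Phi(x,y)|\le\eta\}\lesssim\eta\qquad(y\in K,\ 0<\eta\le\tau). \tag{4}$$
To see (4), cover the zeros of $\Phi$ in $K\times K$ by finitely many open boxes, on each of which some $|\partial_{x_i}\Phi|$ is bounded away from zero. For small $\tau$ these boxes cover $\{|\Phi|\le\tau\}\cap(K\times K)$. In each box, integrate in $x_i$ first.

Take $h_0=\min\big(\frac{\tau}{2L},\frac{\rho}{m+1}\big)$.

**Proof of Theorem 2.** For use in Step 3, we allow $A,B\subset Q_\rho$. The functions $f_A,f_B$ and the functions $u,v$ of Lemma 3 are then supported in $K$.

*Step 1: thicken.* Put $\eta=2L\delta$ and
$$F(x)=\int_{-\eta}^{\eta}T_tf_B(x)\,dt=\int_{\{y:\,|\Phi(x,y)|\le\eta\}}f_B(y)\,\psi(x,y)\,|\nabla_y\Phi(x,y)|\,dy.$$
The second equality is the coarea formula. If $|\Phi(a,b)|\le\delta$, then $|\Phi|\le\eta$ on the support of $\beta_\delta(x-a)\beta_\delta(y-b)$, which is a nonnegative function of integral $1$. So (3) gives
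$$I_\delta(A,B)\lesssim\int f_AF=\int uF+\int vF.$$

*Step 2: estimate the two terms.* Use the second expression for $F$ and integrate in $x$ first. By (3), (4) and Lemma 3,
$$\Big|\int uF\Big|\le\|u\|_\infty\int_KF\lesssim h^{-d}\,\delta\,\|f_B\|_1=\delta h^{-d}|B|.$$

For the other term, use the first expression for $F$. The spacing of $B$ gives $\|f_B\|_2^2\le\|f_B\|_\infty\|f_B\|_1\lesssim\delta^{-d}|B|$. By Plancherel, Cauchy–Schwarz, (S) and Lemma 3,
$$\Big|\int vF\Big|\le\int_{-\eta}^{\eta}\|v\|_{\dot H^{-\gamma}}\|T_tf_B\|_{\dot H^\gamma}\,dt\lesssim\delta\cdot\delta^{\alpha-d/2}|A|^{1/2}\cdot\delta^{-d/2}|B|^{1/2}.$$
(If $\dot H^\gamma$ is taken modulo polynomials of degree less than $\gamma$, the pairing is unaffected, since $\hat v(\xi)=O(|\xi|^m)$.) Therefore
$$I_\delta(A,B)\lesssim\delta h^{-d}|B|+\delta^{1+\alpha-d}\sqrt{|A||B|}. \tag{5}$$

*Step 3: $\alpha=\gamma$.* Choose $(x_0,y_0)\in Q\times Q$ with $\Phi(x_0,y_0)=0$. By (R), the set $\{x:\Phi(x,y_0)=0\}$ is a $C^1$ graph near $x_0$. For small $h$ it therefore contains an $h$-separated set $A\subset Q_\rho$ with $|A|$ comparable to $h^{1-d}$. Apply (5) with $B=\{y_0\}$ and $\delta=\theta h$, where $0<\theta<1$. Here $I_\delta(A,B)=|A|$, so dividing by $h^{1-d}$ gives
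$$1\lesssim\theta+\theta^{1+\alpha-d}\,h^{\alpha-\frac{d-1}2}.$$
If $\alpha>\frac{d-1}2$, letting $h\to0$ and then $\theta\to0$ gives a contradiction. Thus $\alpha\le\frac{d-1}2<\frac d2-\frac14$, which means that $\alpha=\gamma$. Now (5) is Theorem 2. ∎

**Proof of Theorem 1.** By Step 3, $s\ge d-\gamma>0$. Put $h=N^{-1/d}$ and $\delta=N^{-1/s}\le h$. If $h>h_0$, then $N$ is bounded and the claim is trivial. So assume $h\le h_0$.

A ball of radius $h$ is covered by boundedly many cubes of side $c_0h$, so it contains $O(1)$ points of $A$. Take $c=1/L$. Then $b\in\Gamma_a^\varepsilon$ implies $|\Phi(a,b)|\le L\varepsilon\le\delta$. By Theorem 2, the number of such pairs is at most
$$I_\delta(A,A)\lesssim\delta N^2+\delta^{1+\gamma-d}N=N^{2-1/s}\big(1+\delta^{\,s-(d-\gamma)}\big)\le2N^{2-1/s}.$$
Taking $s=d-\gamma$ gives the last assertion. ∎

## 4. Why the splitting suffices

One cannot simply pair $f_A$ with $T_tf_A$ using (S). The frequencies $|\xi|\lesssim1$ alone give $\|f_A\|_{\dot H^{-\gamma}}\gtrsim N$, whereas at the critical scale $N=\delta^{\gamma-d}$ the argument needs the bound $N\delta^{\gamma/2}$. The earlier proofs overcome this by showing that the low frequencies of one copy of $f_A$ hardly interact, through $T_t$, with the high frequencies of the other.

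For an evenly spread set, Lemma 3 shows that the whole excess is carried by a bounded function. A bounded function can be paired with $F$ using only the total mass of $F$, so we never need to know how $T_t$ moves frequencies. This uses the spacing of $A$, and we do not claim to reprove the results of [EIT] and [GIT] for general fractal measures.
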